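# The uniform witness problem: the exact threshold and the order of the excess

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chao, Xu, Yip and Zhang conjectured that a $(d+1)$-uniform family on $n\ge 2d+2$ points, in which every member has a missing trace of a fixed size $s\le d$, has at most $\binom{n-1}{d}$ members. We settle the last case that was open for large $n$. It follows that, for large $n$, the bound holds exactly when $s\le (d+1)/2$ or $s=d$. Using the two-cover lift of Zhao and Ge, we show that the maximum is $\binom{n-1}{d}+\Theta(n^{d-2})$ for $d/2+2\le s\le d-1$. The best previously known excess had order $n^{2s-d-2}$. We also decide the conjecture at $n=2d+2$ for all $d\ge4$: there it holds exactly when $s\in\{0,1,d\}$.

## 1. Introduction

Let $\mathcal F\subseteq\binom{[n]}{d+1}$. A *witness* of $F\in\mathcal F$ is a set $J\subsetneq F$ such that $F\cap F'\ne J$ for all $F'\in\mathcal F$. The family has VC-dimension at most $d$ if and only if every member has a witness. It is an *$s$-witness family* if every member has a witness of size $s$.

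Let $W_{d,s}(n)$ be the maximum size of an $s$-witness family, and define the *excess*
$$E_{d,s}(n)=W_{d,s}(n)-\binom{n-1}{d}.$$
A star shows that $E_{d,s}(n)\ge0$.

The $0$-witness families are the intersecting families, so the Erdős–Ko–Rado theorem [4] says that $E_{d,0}(n)=0$ for $n\ge2d+2$. Ahlswede and Khachatrian [1] showed that VC-dimension at most $d$ does not by itself imply the star bound. Chao, Xu, Yip and Zhang proposed the following extension of Erdős–Ko–Rado instead.

**Uniform witness conjecture [2].** $E_{d,s}(n)=0$ whenever $0\le s\le d$ and $n\ge 2d+2$.

### Previous results

- Chao, Xu, Yip and Zhang [2] proved the conjecture for $s=d$, and for $s=1$ with $n$ large.
- Chao, Xu and Zakharov [3] proved it for $s\le d/2$ with $n$ large. For $d/2<s\le d-1$ they found non-star families of size $\binom{n-1}{d}$, which obstruct their method.
- Xu [6] disproved it for $(d+2)/2\le s\le d-1$ by showing that
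$$E_{d,s}(n)\ge\binom{n-2(d+1-s)-2}{2s-d-2}=\Theta(n^{2s-d-2}).$$
- Yang and Yu [7] proved that, for fixed $d$ and large $n$, every $(d+1)$-uniform family on $[n]$ of VC-dimension at most $d$ has at most $\binom{n-1}{d}+O_d(n^{d-2})$ members. Hence $E_{d,s}(n)=O_d(n^{d-2})$.

Xu [6, Section 3] posed two problems. Can $E_{2s-1,s}(n)$ be positive for some fixed $s\ge2$ and infinitely many $n$? Is $n^{2s-d-2}$ the true order of the excess?

### New results

Our first theorem answers the first question negatively. It also allows the witnesses to have different sizes.

**Theorem 1.** *Let $d\ge2$ and let $n$ be sufficiently large in terms of $d$. If every member of $\mathcal F\subseteq\binom{[n]}{d+1}$ has a witness of size at most $(d+1)/2$, then $|\mathcal F|\le\binom{n-1}{d}$.*

With [2] and [6], this completes the classification for large $n$: the conjecture holds if and only if $s\le(d+1)/2$ or $s=d$.

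**Theorem 2.** *Let $s\le d-1$ and $n\ge2d+2$.*

*(a) If $2s\ge d+4$, then $E_{d,s}(n)\ge\left\lfloor\frac{n-4}{d-2}\right\rfloor^{d-2}$. Consequently,*
$$W_{d,s}(n)=\binom{n-1}{d}+\Theta_d(n^{d-2}).$$

*(b) If $2s=d+3$, then $E_{d,s}(n)\ge\left\lfloor\frac{n-s-1}{s-2}\right\rfloor^{s-2}=\Omega_d(n^{(d-1)/2})$.*

*(c) If $2s=d+2$, then $E_{d,s}(n)\ge\binom{d-2}{d/2}^2$.*

So the answer to the second question is negative whenever the proposed exponent $2s-d-2$ is positive. For each $d$, the order of the excess is now known for all but at most one value of $s$. Part (c) improves Xu's lower bound of $1$ when $d\ge6$.

The conjecture was stated for all $n\ge2d+2$, and the earlier counterexamples all have $s\ge(d+2)/2$. We show that it fails for small $s$ as well.

**Theorem 3.** *Let $d\ge4$ and $0\le s\le d$. Then $E_{d,s}(2d+2)=0$ if and only if $s\in\{0,1,d\}$.*

In particular, the assumption that $n$ is large cannot be removed from Theorem 1 or from the theorem of [3].

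All our constructions use the two-cover lift that Zhao and Ge [8] formulated for the unrestricted VC-dimension problem. Our proofs use only two external results: the Yang–Yu upper bound in Theorem 2(a), and Erdős–Ko–Rado for $s=0$ in Theorem 3.

## 2. Two-cover lifts with a prescribed witness size

Say that a family $\mathcal H$ *misses $J$ on $S$* if $J\subseteq S$ and $H\cap S\ne J$ for all $H\in\mathcal H$. Call $\mathcal A,\mathcal B\subseteq\binom Vd$ *$s$-compatible* if $\mathcal B$ misses some $s$-set on every member of $\mathcal A$, and $\mathcal A$ misses some $s$-set on every member of $\mathcal B$.

The following lemma adapts the lifting lemma of [8].

**Lemma 4.** *Let $s\le d-1$, let $\mathcal A,\mathcal B\subseteq\binom Vd$ be $s$-compatible, and let $a,b$ be two new points. Then*
$$\mathcal F=\Big\{\{a,b\}\cup R:R\in\tbinom V{d-1}\Big\}\cup\big\{\{a\}\cup S:S\in\mathcal A\big\}\cup\big\{\{b\}\cup S:S\in\mathcal B\big\}$$
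*is an $s$-witness family. Hence, with $n=|V|+2$,*
$$E_{d,s}(n)\ge|\mathcal A|+|\mathcal B|-\binom{n-2}{d}.$$
*If $\mathcal A\cup\mathcal B=\binom Vd$, the right-hand side equals $|\mathcal A\cap\mathcal B|$.*

*Proof.* Every member meets $\{a,b\}$, so any $s$-subset of $R$ is a witness of $\{a,b\}\cup R$.

For $S\in\mathcal A$, let $J$ be an $s$-set that $\mathcal B$ misses on $S$. A member meeting $\{a\}\cup S$ in exactly $J$ would avoid $a$. It would therefore equal $\{b\}\cup S'$ with $S'\in\mathcal B$ and $S'\cap S=J$, which is impossible. The case $S\in\mathcal B$ is symmetric.

Finally, $|\mathcal F|=\binom{n-2}{d-1}+|\mathcal A|+|\mathcal B|$, and Pascal's identity gives the bound. ∎

## 3. Overlaps that are products: proof of Theorem 2

In this section $r=d-s\ge1$. For $p\ge r+1$, call $\mathcal H\subseteq\binom Up$ *evasive* if it misses some $(p-r)$-set on every $X\in\binom Up$, whether or not $X\in\mathcal H$.

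We split the $d$-sets according to how many points they have in a fixed set, as in the non-star example of [3]. The new observation is that, in the boundary layer, the two families can overlap in the product of any two evasive families.

**Lemma 5.** *Let $V=V_1\sqcup V_2$ have $n-2$ points, and let $d=p_1+p_2$ with $p_1,p_2\ge r+1$. If $\mathcal H_i\subseteq\binom{V_i}{p_i}$ is evasive for $i=1,2$, then*
$$E_{d,s}(n)\ge|\mathcal H_1|\,|\mathcal H_2|.$$

*Proof.* For $S\in\binom Vd$ write $S_i=S\cap V_i$. Define
$$\begin{aligned}
\mathcal A&=\{S:|S_1|<p_1\}\ \cup\ \{S:|S_1|=p_1,\text{ and }(S_1\notin\mathcal H_1\text{ or }S_2\in\mathcal H_2)\},\\
\mathcal B&=\{S:|S_1|>p_1\}\ \cup\ \{S:S_1\in\mathcal H_1\}.
\end{aligned}$$
These families cover $\binom Vd$. Their intersection consists of the sets with $S_1\in\mathcal H_1$ and $S_2\in\mathcal H_2$. By Lemma 4, it suffices to check that they are $s$-compatible.

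*Case 1: $S\in\mathcal A$ and $|S_1|<p_1$.* Obtain $J$ by deleting $r$ points from $S$, as many as possible from $S_1$. Every $d$-set $S'\supseteq J$ satisfies
$$|S'_1|\le|J\cap V_1|+r=\max(|S_1|,r)<p_1,$$
so $S'\notin\mathcal B$.

*Case 2: $S\in\mathcal B$ and $|S_1|>p_1$.* Here $|S_2|<p_2$. Obtain $J$ by deleting $r$ points, as many as possible from $S_2$. As in Case 1, every $d$-set $S'\supseteq J$ has $|S'_2|<p_2$, so $S'\notin\mathcal A$.

*Case 3: $S\in\mathcal A$ and $|S_1|=p_1$.* Let $J_1$ be a $(p_1-r)$-set that $\mathcal H_1$ misses on $S_1$, and put $J=J_1\cup S_2$. Suppose that $S'\in\mathcal B$ and $S'\cap S=J$. Since $S'\supseteq S_2$, we have $|S'_1|\le p_1$, and therefore $S'_1\in\mathcal H_1$. But $S'_1\cap S_1=J_1$, a contradiction.

*Case 4: $S\in\mathcal B$ and $S_1\in\mathcal H_1$.* Let $J_2$ be a $(p_2-r)$-set that $\mathcal H_2$ misses on $S_2$, and put $J=S_1\cup J_2$. Suppose that $S'\in\mathcal A$ and $S'\cap S=J$. Since $|S'_1|\le p_1$, we have $S'_1=S_1\in\mathcal H_1$, and therefore $S'_2\in\mathcal H_2$. But $S'_2\cap S_2=J_2$, a contradiction.

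In each case $|J|=d-r=s$, and the other family misses $J$ on $S$. ∎

Xu's family is the special case in which $|V_1|=p_1=r+1$, $\mathcal H_1=\{V_1\}$, and $\mathcal H_2$ consists of the sets containing a fixed $(r+1)$-set.

Much larger evasive families exist. Evasiveness forbids a complete hypergraph as a trace, a problem studied by Mubayi and Zhao [5]. The partite construction below comes from that setting.

**Lemma 6.** *The following families are evasive.*

*(i) For $p\ge r+2$ and $U=\{x\}\sqcup U_1\sqcup\dots\sqcup U_{p-1}$: all sets $\{x,u_1,\dots,u_{p-1}\}$ with $u_i\in U_i$.*

*(ii) For $p=r+1$: all $p$-subsets of a fixed $2r$-set $U_0\subseteq U$.*

*Proof.* Let $X\in\binom Up$.

(i) If $x\in X$, every $(p-r)$-subset of $X\setminus\{x\}$ is missed on $X$. Otherwise two points of $X$ lie in the same $U_i$. Since $p-r\ge2$, some $(p-r)$-subset of $X$ contains both, and it is missed.

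(ii) Here $p-r=1$. If $X$ has a point outside $U_0$, that singleton is missed. Otherwise every member meets $X$ in at least $2(r+1)-2r=2$ points, so every singleton in $X$ is missed. ∎

*Proof of Theorem 2.* In each part we apply Lemma 5.

(a) Here $d\ge2r+4$. Choose $p_1,p_2\ge r+2$ with sum $d$, and use Lemma 6(i) on both sides. This needs two points in the role of $x$, and $d-2$ parts in total. Distribute the other $n-4$ points of $V$ as evenly as possible among the parts. This gives the lower bound. The matching upper bound is the Yang–Yu theorem.

(b) Here $d=2r+3$ and $r+1=s-2$. Take $|V_1|=p_1=r+1$ and $\mathcal H_1=\{V_1\}$, which is trivially evasive. Take $p_2=r+2$ and use Lemma 6(i), distributing $n-s-1$ points evenly among $s-2$ parts.

(c) Here $d=2r+2$ and $4r\le n-2$. Take $p_1=p_2=r+1$ and use Lemma 6(ii) on both sides. ∎

## 4. Proof of Theorem 1

Put $s=\lfloor(d+1)/2\rfloor$. Then
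$$1\le s\le d-1\qquad\text{and}\qquad 2s-1\le d.$$
Suppose that every member of $\mathcal F$ has a witness of size at most $s$. We may assume that $|\mathcal F|\ge\binom{n-1}{d}$. All implied constants depend only on $d$, and $n$ is large.

The injection and observation (1) in Step 1 follow Chao, Xu and Zakharov [3]. Their proof goes on to show that $\mathcal F$ is close to a star, which can be false when $2s=d+1$. We show only that one point is the centre of a positive proportion of the $s$-sets, in the sense defined below. That is enough for an exact count.

### Step 1. Seeds and holes

Call an $s$-set $B$ a *seed* if some point outside $B$ belongs to every member of $\mathcal F$ that contains $B$. Fix one such point $c(B)$ and call it the *centre* of $B$. Call a $d$-set a *hole* if no member of $\mathcal F$ contains it. Since members have only $d+1$ points:

> **(1)** A $d$-set is a hole if it contains two seeds with different centres and contains neither of these centres.

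Call $F\in\mathcal F$ *regular* if it contains a seed, and *irregular* otherwise. For regular $F$, fix a seed $B_F\subseteq F$. Then $c(B_F)\in F$, and we put
$$\varphi(F)=F\setminus\{c(B_F)\}.$$
Since $B_F\subseteq\varphi(F)$, the only member containing $\varphi(F)$ is $F$. In particular, $\varphi$ is injective.

**Claim 1.** *A set $J$ of size $j\le s$ is a witness of $O(n^{d-j-1})$ irregular members.*

*Proof.* Suppose that $J$ is a witness of an irregular member $F_0$. For each $x\in F_0\setminus J$, choose an $s$-set containing $J$ and contained in $F_0\setminus\{x\}$. It is not a seed, so some member $F_x$ contains it and avoids $x$.

Let $F$ be any member with witness $J$. Then $F\cap F_0$ strictly contains $J$, so $F$ contains some $x\in F_0\setminus J$. Likewise $F$ contains some $y\in F_x\setminus J$, and $y\neq x$. There are at most $(d+1)^2$ choices for $(x,y)$, and at most $n^{d-j-1}$ choices for the rest of $F$. ∎

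Summing over $J$, there are $O(n^{d-1})$ irregular members. Hence there are at least $\binom nd-O(n^{d-1})$ regular members. Their images under $\varphi$ are distinct and are not holes. Also, each seed lies in at most $n^{d-s}$ members. Therefore:

> **(2)** There are $O(n^{d-1})$ holes and $\Omega(n^s)$ seeds.

### Step 2. A popular centre

**Claim 2.** *There is $\delta=\delta(d)>0$ such that some point $a$ is the centre of at least $\delta n^s$ seeds.*

*Proof.* Call a pair of seeds $B,B'$ *bad* if $|B\cup B'|=s+1$ and $c(B)\ne c(B')$. We first show that there are $O(n^s)$ bad pairs.

If $c(B)\in B'$, then $B'\subseteq B\cup\{c(B)\}$. So there are $O(n^s)$ bad pairs with $c(B)\in B'$ or $c(B')\in B$. For any other bad pair, (1) shows that $B\cup B'$ lies in at least $\binom{n-s-3}{d-s-1}=\Omega(n^{d-s-1})$ holes. Each hole contains $O(1)$ pairs, so by (2) there are $O(n^s)$ of these pairs as well.

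Let $\mathcal S\subseteq[n]^s$ be the set of orderings of seeds. By (2), its density $\alpha$ is $\Omega(1)$. Call $(x,y)\in[n]^s\times[n]^s$ a *box* if
$$\{x_1,y_1\}\times\dots\times\{x_s,y_s\}\subseteq\mathcal S.$$
Applying the Cauchy–Schwarz inequality once in each coordinate gives the standard bound of at least $\alpha^{2^s}n^{2s}$ boxes.

Given a box, change $x$ into $y$ one coordinate at a time. This produces a sequence of seeds in which consecutive terms are equal or have a union of size $s+1$. A bad pair at a given step determines $s+1$ of the $2s$ coordinates, up to $O(1)$ choices. So only $O(n^s\cdot n^{s-1})$ boxes have a bad step. In each of the other $\Omega(n^{2s})$ boxes, the seeds given by $x$ and $y$ have the same centre.

Let $N_c$ be the number of seeds with centre $c$. We have shown that $\sum_cN_c^2=\Omega(n^{2s})$. Since $\sum_cN_c\le n^s$, some $N_a$ is $\Omega(n^s)$. ∎

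Fix this point $a$. Let $Z$ be the set of points lying in at least $\delta n^{s-1}/2$ seeds with centre $a$. Then $a\notin Z$. Counting incidences gives $\delta n^s\le|Z|n^{s-1}+\delta n^s/2$, so
$$|Z|\ge\delta n/2.$$

### Step 3. Comparison with the star at $a$

Let $\mathcal I$ be the set of irregular members that avoid $a$. Partition the $d$-subsets $S$ of $[n]\setminus\{a\}$ into three classes:

- those with $S\cup\{a\}\in\mathcal F$;
- those equal to $\varphi(F)$ for a regular member $F$ that avoids $a$;
- the remaining ones, which form a family $\mathcal D$.

The first two classes are disjoint, because $\varphi(F)$ lies in no member other than $F$. Their total size is $|\mathcal F|-|\mathcal I|$. Thus
$$|\mathcal F|=\binom{n-1}{d}+|\mathcal I|-|\mathcal D|.\tag{3}$$
Every hole that avoids $a$ belongs to $\mathcal D$.

Call a seed $B$ *stray* if $a\notin B$, $c(B)\ne a$, and $B\cap Z\neq\varnothing$.

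**Claim 3.** *The number of $d$-sets containing a stray seed is $O(|\mathcal D|)$.*

*Proof.* Let $B$ be stray, and choose $v\in B\cap Z$. Only $O(n^{s-2})$ sets of size $s$ contain both $v$ and another point of $B\cup\{c(B)\}$. So there are $\Omega(n^{s-1})$ seeds $B'$ with centre $a$ such that
$$B'\cap(B\cup\{c(B)\})=\{v\}.$$
For each of them, $B\cup B'$ has $2s-1\le d$ points and avoids both $a$ and $c(B)$. It therefore extends in $\Omega(n^{d-2s+1})$ ways to a $d$-set $S$ avoiding these two points. By (1), each such $S$ is a hole, so $S\in\mathcal D$.

Thus each stray seed gives $\Omega(n^{d-s})$ triples $(B,B',S)$. Each $S\in\mathcal D$ occurs in at most $4^d$ triples. Hence there are $O(|\mathcal D|/n^{d-s})$ stray seeds, and each lies in at most $n^{d-s}$ sets of size $d$. ∎

Let $\mathcal D^*$ consist of $\mathcal D$ together with all $d$-sets containing a stray seed. By Claim 3, $|\mathcal D^*|=O(|\mathcal D|)$.

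**Claim 4.** *If $J$ is a witness of size $j\le s$ of some $F_0\in\mathcal I$, then $J$ lies in $\Omega(n^{d-j})$ members of $\mathcal D^*$.*

*Proof.* There are $\Omega(n^{d-j})$ sets $Y\subseteq Z\setminus F_0$ of size $d-j$. We show that $S=J\cup Y$ belongs to $\mathcal D^*$ for each of them.

The set $S$ avoids $a$. Also $(S\cup\{a\})\cap F_0=J$, so $S\cup\{a\}\notin\mathcal F$. If $S\in\mathcal D$, we are done. Otherwise $S=\varphi(F)$ for a regular member $F$ avoiding $a$.

In that case $B_F\subseteq S$, and $c(B_F)\neq a$ because $c(B_F)\in F$. Since $F_0$ is irregular, $B_F$ is not contained in $J$. So $B_F$ meets $Y\subseteq Z$. Thus $B_F$ is stray, and $S\in\mathcal D^*$. ∎

Each $d$-set has at most $2^d$ subsets. By Claim 4, for each $j\le s$ the members of $\mathcal I$ therefore have $O(|\mathcal D|/n^{d-j})$ distinct witnesses of size $j$. Claim 1 now gives
$$|\mathcal I|\le\sum_{j=0}^sO\!\left(\frac{|\mathcal D|}{n^{d-j}}\right)O(n^{d-j-1})=O\!\left(\frac{|\mathcal D|}{n}\right).$$
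For large $n$ this implies $|\mathcal I|\le|\mathcal D|$. By (3), $|\mathcal F|\le\binom{n-1}{d}$, which proves Theorem 1. ∎

## 5. Proof of Theorem 3

### Counterexamples for $2\le s\le d-1$

An $s$-witness family is $s$-compatible with itself. Apply Lemma 4 with $\mathcal A=\mathcal B$ a largest $d$-uniform $s$-witness family on $2d$ points. Since $2\binom{2d-1}{d-1}=\binom{2d}{d}$, we obtain
$$E_{d,s}(2d+2)\ge2E_{d-1,s}(2d)\qquad(s\le d-1).\tag{4}$$
So one starting example for each $s$ is enough.

For $s\ge3$, Theorem 2 with $d=s+1$ gives $E_{s+1,s}(2s+4)>0$. By (4), $E_{d,s}(2d+2)>0$ for all $d\ge s+1$.

For $s=2$ we start at $d=4$. Let $V=\{z\}\sqcup P\sqcup Q$, with $|P|=2$ and $|Q|=5$. Let $K$ be the edge set of a copy of $K_{2,3}$ on $Q$. Put
$$\begin{aligned}
\mathcal A&=\Big\{S\in\tbinom V4:z\in S\Big\}\cup\{P\cup e:e\in K\},\\
\mathcal B&=\Big\{S\in\tbinom V4:z\in S,\ P\not\subseteq S\Big\}.
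\end{aligned}$$
These families are $2$-compatible:

- If $S\in\mathcal A$ contains $z$, then $\mathcal B$ misses every pair in $S\setminus\{z\}$ on $S$.
- If $S=P\cup e$, then $\mathcal B$ misses $P$ on $S$.
- If $S\in\mathcal B$ contains a point $p\in P$, then $\mathcal A$ misses $S\setminus\{z,p\}$ on $S$, because every member of $\mathcal A$ contains $z$ or $p$.
- If $S\in\mathcal B$ avoids $P$, then the triple $S\setminus\{z\}$ contains a non-edge of the triangle-free graph $K$. The family $\mathcal A$ misses this pair on $S$.

We have $|\mathcal A|=35+6=41$ and $|\mathcal B|=35-5=30$, while $\binom84=70$. Lemma 4 gives $E_{4,2}(10)\ge1$. By (4), $E_{d,2}(2d+2)\ge2^{d-4}$ for all $d\ge4$.

### The bound for $s\in\{0,1,d\}$

The case $s=0$ is Erdős–Ko–Rado.

The case $s=d$ is due to [2], and has a short proof for every $n$. Fix a point $a$. Send each member $F\ni a$ to $F\setminus\{a\}$, and send each other member to a witness of size $d$. Such a witness lies in only one member, so this is an injection into $\binom{[n]\setminus\{a\}}d$.

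Now let $s=1$, $k=d+1$ and $n=2k$. Write $\overline X=[n]\setminus X$, and fix a witness $\{x_F\}$ for each $F\in\mathcal F$. Define
$$\mathcal O=\{F\in\mathcal F:\overline F\in\mathcal F\},\qquad
\mathcal N=\Big\{X\in\tbinom{[n]}k:X\notin\mathcal F,\ \overline X\notin\mathcal F\Big\}.$$
There are $\binom{n-1}{d}$ complementary pairs of $k$-sets, so
$$|\mathcal F|=\binom{n-1}{d}+\frac{|\mathcal O|-|\mathcal N|}{2}.$$
It remains to prove that $|\mathcal O|\le|\mathcal N|$.

For $F\in\mathcal O$, let $\mathcal U_F$ be the family of $k$-sets containing $F\setminus\{x_F\}$. Let $\mathcal L_F$ be the family of $k$-subsets of $F\cup\{x_{\overline F}\}$. Both families contain $F$, and the witnesses give two facts.

- If $X\in\mathcal U_F$ and $X\ne F$, then $\overline X\cap F=\{x_F\}$, so $\overline X\notin\mathcal F$.
- If $X\in\mathcal L_F$ and $X\ne F$, then $X\cap\overline F=\{x_{\overline F}\}$, so $X\notin\mathcal F$.

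Let $F,G\in\mathcal O$, and suppose that $X\in\mathcal U_F\cap\mathcal L_G$ is not in $\mathcal N$. If $X\in\mathcal F$, then $X=G$, so $\overline X\in\mathcal F$ and hence $X=F$. If $\overline X\in\mathcal F$, then $X=F$, so $X\in\mathcal F$ and hence $X=G$. Thus $\mathcal U_F\cap\mathcal L_G$ has exactly one set outside $\mathcal N$ when $F=G$, and none otherwise.

The number of $k$-sets lying between a given $(k-1)$-set and a given $(k+1)$-set is $0$ or $2$. So $|\mathcal U_F\cap\mathcal L_G|$ is even. It follows that
$$|\mathcal U_F\cap\mathcal L_G\cap\mathcal N|\text{ is odd}\iff F=G.$$
Let $U$ and $L$ be the $\mathcal O\times\mathcal N$ matrices over $\mathbb F_2$ whose rows are the indicator vectors of $\mathcal U_F\cap\mathcal N$ and $\mathcal L_F\cap\mathcal N$. Then $UL^{\mathsf T}$ is the identity matrix of order $|\mathcal O|$. Comparing ranks gives $|\mathcal O|\le|\mathcal N|$. ∎

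## 6. What remains open

For $d\ge4$ and the single value $s=\lceil d/2\rceil+1$, Theorem 2(b) and (c) give lower bounds, but we do not determine the order of the excess. For $1\le s\le(d+1)/2$, our results do not cover the values of $n$ between $2d+2$ and the range of Theorem 1. In particular, for $d\ge4$, the only witness size for which the conjecture in its original form is still undecided is $s=1$.
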